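\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Cantor spectrum for Schreier graphs of Grigorchuk's group]{Cantor spectrum for Schreier graphs of Grigorchuk's group via the Poisson integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

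\begin{abstract}
Grigorchuk, Lenz and Nagnibeda showed that anisotropic Laplacians on the Schreier graphs of Grigorchuk's group have Cantor spectrum of Lebesgue measure zero. We give a short direct proof, valid for all weights covered by their theorem. It combines two steps of a scalar recursion with Fatou's theorem on boundary values. No ergodic theorem, Lyapunov exponent or Kotani theory is involved.
\end{abstract}

\maketitle

\section*{Introduction}

This article is about the weighted Laplacians on the infinite Schreier graphs of Grigorchuk's group $G=\langle a,b,c,d\rangle$. If $b,c,d$ carry the same weight, these operators are periodic, and their spectrum was computed by Bartholdi and Grigorchuk \cite{BG}. The anisotropic case was settled by Grigorchuk, Lenz and Nagnibeda \cite{GLN}: the spectrum is a Cantor set of Lebesgue measure zero, unless the weights disconnect the graph. Our aim is an elementary proof of this result (Theorem \ref{main}).

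In \cite{GLN} the Laplacians are identified with Jacobi operators over a linearly repetitive subshift. The conclusion then comes from a theorem of Lenz \cite{Len}, as extended by Beckus and Pogorzelski \cite{BP}. That theorem rests on three substantial facts. The transfer matrix cocycles are uniform; for uniform cocycles the spectrum is the zero set of the Lyapunov exponent; and this zero set is null by Kotani theory \cite{Kot}. The later proof by Grigorchuk, Lenz, Nagnibeda and Sell \cite{GLNS} obtains the first fact differently and keeps the other two. The trace map method for the related period doubling and Toeplitz potentials \cite{BBG,LQ} also ends with Kotani's theorem, see \cite[Section 7]{Dam}.

We need none of these facts. Let $h_n$ be twice the resolvent entry of the $n$-th finite Schreier graph at an end vertex. A short calculation gives a number $r$ such that, for $\lambda$ in the spectrum and infinitely many $n$,
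\[
r<h_n(\lambda)<r+\varepsilon\quad\Longrightarrow\quad |h_{n+2}(\lambda)-r|\le C\varepsilon^2 .
\]
But $h_n$ and $h_{n+2}$ have the same limit $h$ in the upper half-plane, so their real values are asymptotically distributed in the same way. Where $h$ has non-real boundary values, this distribution has a positive continuous density, and the mass of an interval of length $\varepsilon$ does not fit into one of length $2C\varepsilon^2$. A simpler implication of the same kind excludes real boundary values. This leaves only a null set for the spectrum.

The closest earlier work on the algebraic side is that of Liu and He \cite{LH}. The recursion and the resolvent test in our Lemma \ref{resolvent} appear there, and we include their short proofs. They are a form of the Schur complement method, whose use for $G$ goes back to \cite{BG}. Liu and He show that the joint spectrum has volume zero in the projective space of all complex parameters, which does not determine its measure on a given real line. On the analytic side, composing harmonic measure with Herglotz functions is the basic device of the value distribution theory of Breimesser and Pearson \cite{BrP}, see also Remling \cite{Rem}. We use the device but none of their theorems. What is new, to our knowledge, is the implication displayed above and the deduction of measure zero from it.

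Section \ref{graphs} describes the graphs, Section \ref{ends} contains the calculation, and Section \ref{cantor} completes the proof. Section \ref{further} is a supplement which that proof does not use. It recovers the factor theorem and the absence of eigenvalues from \cite{GLN}.

\section{The Schreier graphs and their Laplacians}\label{graphs}

In this section we fix notation and derive the well-known block structure of the graphs (compare \cite{BG,Vor,GLN}) from the definition of $G$.

\subsection{The group $G$ and the space $X$}
The involutions $a,b,c,d$ act on finite and infinite words over $\{0,1\}$. The generator $a$ changes the first letter, and
\[
\begin{array}{lll}
b(0\xi)=0a(\xi),& c(0\xi)=0a(\xi),& d(0\xi)=0\xi,\\
b(1\xi)=1c(\xi),& c(1\xi)=1d(\xi),& d(1\xi)=1b(\xi).
\end{array}
\]
Join each word to its image under each generator by an edge labeled with that generator. This gives the graph $\varGamma_n$ on $\{0,1\}^n$ and, for $\xi\in\{0,1\}^\NN$, the graph $\varGamma_\xi$ on the orbit $G\xi$, rooted at $\xi$. Take the closure of $\{\varGamma_\xi\}$ among isomorphism classes of rooted labeled graphs, in the topology of local convergence, and delete its isolated points. The result is the \emph{space of Schreier graphs} $X$.

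Distinct neighboring vertices will be joined either by one edge $a$ or by two edges with labels
\[
\sx=\{b,c\},\qquad \sy=\{b,d\}\qquad\text{or}\qquad \sz=\{c,d\}.
\]
We call such a connection a \emph{link} of type $a,\sx,\sy$ or $\sz$. A path is \emph{spelled} by the sequence of the types of its links. This sequence determines the labeled graph, as all remaining labels sit on loops. Put $s_n=\sx,\sy,\sz$ for $n\equiv1,2,0 \pmod 3$ respectively, and define palindromes $p_n$ of length $2^n-1$ by
\[
p_1=a,\qquad p_{n+1}=p_ns_np_n .
\]
Let $\eta$ be the one-sided infinite word having all $p_n$ as prefixes.

\begin{Lemma}[Block structure]\label{blocks}
(a) The graph $\varGamma_n$ is a path spelled by $p_n$, and $\varGamma_{1^\infty}$ is a half-line spelled by $\eta$.

(b) Every $x\in X$, and every $\varGamma_\xi$ with $\xi\notin G1^\infty$, is a two-sided line. For each $n$ its spelling has the form
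\[
\ldots p_n\,\sigma_{-1}\,p_n\,\sigma_0\,p_n\,\sigma_1\ldots\qquad\text{with }\sigma_k\in\{\sx,\sy,\sz\}.
\]

(c) A finite word occurring in one of these lines occurs in some $p_m$, and hence infinitely often in each of them.
\end{Lemma}

\begin{proof}
The generators $b,c,d$ fix the words $1^k$, $1^k0$ and $1^\infty$. Every other word begins with $1^{m-1}0j$ for some $m\ge1$ and some letter $j$. By induction on $m$, the two generators in $s_m$ change just this letter $j$, and the third fixes the word.

So, for any tail $\xi$, the links inside the \emph{block} $\{0,1\}^n\xi$ are those of $\varGamma_n$, and links can leave the block only at $1^n\xi$ and $1^{n-1}0\xi$. In particular, $\varGamma_{n+1}$ consists of two copies of $\varGamma_n$ whose vertices $1^{n-1}0$ are joined by a link $s_n$. By induction, $\varGamma_n$ is a path from $1^n$ to $1^{n-1}0$ spelled by $p_n$. As $\varGamma_{1^\infty}$ is the union of the blocks $\{0,1\}^n1^\infty$, (a) follows.

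In the infinite connected graph $\varGamma_\xi$, each end of a block other than $1^\infty$ has exactly one link to an end of another block. This proves (b) for $\xi\notin G1^\infty$. Suppose that a graph in the closure of $\{\varGamma_\xi\}$ has a vertex with three loops, reached from the root by $g\in G$. Then every nearby $\varGamma_\xi$ has $\xi=g^{-1}1^\infty$, so the graph is isolated. Hence $x\in X$ has no such vertex. As each of its balls occurs in some $\varGamma_\xi$, it is a two-sided line whose finite pieces decompose as in (b). There are only $2^n$ choices for the positions of the $\sigma_k$, so one choice works for the whole line.

A word of length at most $2^n$ in such a line lies in some $p_n\sigma p_n$. Since $p_{m+1}$ contains $p_ns_mp_n$ for $m\geq n$, it lies in $p_{n+3}$. This gives (c).
\end{proof}

\subsection{The Laplacians}
For $t,u,v,w\in\RR$, the Laplacian on any of these graphs is the bounded selfadjoint operator on $\ell^2$ of the vertex set given by
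\[
(M\varphi)(k)=t\varphi(ak)+u\varphi(bk)+v\varphi(ck)+w\varphi(dk).
\]
From now on we make the assumptions of \cite{GLN}:
\begin{equation}\label{assumption}
t,\ u+v,\ u+w,\ v+w\ \text{ are non-zero, and $u,v,w$ are not all equal.}
\end{equation}
We work with $H=M-(t+u+v+w)$, for which the loops drop out. A link between $k$ and $k+1$ contributes to $H$ the rank one term
\[
-\gamma\,(\delta_k-\delta_{k+1})(\delta_k-\delta_{k+1})^*,
\]
where the \emph{weight} $\gamma$ equals $t,\,u+v,\,u+w,\,v+w$ for the types $a,\sx,\sy,\sz$. We write $H_n$, $H_\infty$ and $H_x$ for the operators on $\varGamma_n$, $\varGamma_{1^\infty}$ and $x\in X$. Put
\[
r_n=1/\gamma(s_n),\qquad S=\{r_1,r_2,r_3\}.
\]
By \eqref{assumption}, the periodic sequence $(r_n)$ is not constant.

\begin{Proposition}\label{perfect}
The spectrum $\Sigma$ of $H_x$ does not depend on $x\in X$ and has no isolated points.
\end{Proposition}

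\begin{proof}
Let $\lambda$ be in the spectrum of $H_x$. There are finitely supported unit vectors $\varphi$ with $\|(H_x-\lambda)\varphi\|$ arbitrarily small. By Lemma \ref{blocks}(c) they can be copied into any $x'\in X$, arbitrarily far from the root. By Weyl's criterion, $\lambda$ is in the essential spectrum of $H_{x'}$. So the spectra agree, and an isolated point would be an eigenvalue of infinite multiplicity. As no weight vanishes, the eigenvalue equation is a second order recursion and multiplicities are at most two.
\end{proof}

\section{The resolvent at the ends of $\varGamma_n$}\label{ends}

In this section we follow two entries of the resolvent from one level to the next.

Number the vertices of $\varGamma_n$ along the path by $1,\ldots,N=2^n$ and set
\[
h_n(z)=2\,(H_n-z)^{-1}(1,1),\qquad q_n(z)=2\,(H_n-z)^{-1}(1,N).
\]
Since $p_n$ is a palindrome, the roles of $1$ and $N$ may be exchanged. Both functions are rational with real coefficients. By the spectral theorem, $h_n$ is a \emph{Herglotz function}, i.e.\ a holomorphic map of the open upper half-plane $\CC^+$ into itself. Let $\Sigma'$ be $\Sigma$ without the countably many eigenvalues of the matrices $H_n$.

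Up to normalization, the next lemma can be found in \cite[Lemma 2.2, Proposition 2.3 and Lemma 6.1]{LH}.

\begin{Lemma}[Joining blocks]\label{resolvent}
(a) We have $\displaystyle q_{n+1}=\frac{q_n^2}{2(h_n-r_n)}$ and $h_{n+1}=h_n-q_{n+1}$.

(b) For all $\lambda\in\Sigma'$ and all $n$ we have $\dist(h_n(\lambda),S)\le|q_n(\lambda)|$.

(c) On $\CC^+$ the $h_n$ converge pointwise to a Herglotz function $h$.
\end{Lemma}

\begin{proof}
Consider a chain of copies of $\varGamma_n$ in which the $k$-th connecting link joins the vertices $kN$ and $kN+1$ and has weight $1/\rho_k$. Its operator is $H=D-V\rho^{-1}V^*$, where $D$ is a direct sum of copies of $H_n$, $\rho=\operatorname{diag}(\rho_k)$ and $V\delta_k=\delta_{kN}-\delta_{kN+1}$. If $z$ is not an eigenvalue of $H_n$, put $R=(D-z)^{-1}$ and $K=\rho-V^*RV$. The matrix $K$ is tridiagonal, with diagonal entries $\rho_k-h_n$ and off-diagonal entries $q_n/2$. If $K$ is invertible, then multiplying out shows that $H-z$ is invertible, with
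\begin{equation}\label{inverse}
(H-z)^{-1}=R+RVK^{-1}V^*R .
\end{equation}

(a) For $\varGamma_{n+1}$ there is a single connecting link, and $K=r_n-h_n$. The vector $RV$ has first entry $q_n/2$ and last entry $-q_n/2$. The entries $(1,2N)$ and $(1,1)$ of \eqref{inverse} now give the two formulas.

(b) By Lemma \ref{blocks}(b), each $x\in X$ is such a chain with all $\rho_k\in S$. The off-diagonal part of $K$ has norm at most $|q_n|$. So if $\dist(h_n(\lambda),S)>|q_n(\lambda)|$, then $K$ is invertible and $\lambda\notin\Sigma$.

(c) The uniformly bounded operators $H_n\oplus0$ converge strongly to $H_\infty$ on $\ell^2(\NN)$. Hence their resolvents converge strongly for $z\in\CC^+$, and $h(z)=2(H_\infty-z)^{-1}(1,1)$.
\end{proof}

\begin{Definition}
Let $I,J\subset\RR$ be finite unions of intervals. We say that $I$ \emph{forces} $J$ if there are arbitrarily large $n$, and $m>n$, such that every $\lambda\in\Sigma'$ with $h_n(\lambda)\in I$ satisfies $h_m(\lambda)\in J$.
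\end{Definition}

Let $r<r+\beta$ be the two smallest elements of $S$. Part (b) of the next lemma is the only step that uses anisotropy.

\begin{Lemma}[Two implications]\label{key}
(a) Let $\zeta\in\RR\setminus S$ and $\kappa=\dist(\zeta,S)/3$. Then $I=(\zeta-\kappa,\zeta+\kappa)$ forces $\RR\setminus I$.

(b) For $0<\varepsilon\le\beta/3$, the interval $(r,r+\varepsilon)$ forces $[\,r-3\varepsilon^2/\beta,\ r+3\varepsilon^2/\beta\,]$.
\end{Lemma}

\begin{proof}
All functions are evaluated at a point $\lambda\in\Sigma'$.

(a) If $h_n$ and $h_{n+1}$ were both in $I$, then $|q_{n+1}|=|h_n-h_{n+1}|<2\kappa<\dist(h_{n+1},S)$. This contradicts Lemma \ref{resolvent}(b).

(b) Take any of the infinitely many $n$ with $r_n=r<r_{n+1}$, and assume $r<h_n<r+\varepsilon$. Put
\[
e:=q_{n+1}=\frac{q_n^2}{2(h_n-r)}\ge0,\qquad f:=r_{n+1}-h_n\ge\frac{2\beta}{3}\ge2\varepsilon .
\]
Then $h_{n+1}=h_n-e$ and $h_{n+1}-r_{n+1}=-(e+f)$. One more step of the recursion gives
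\[
q_{n+2}=-\frac{e^2}{2(e+f)},\qquad h_{n+2}+|q_{n+2}|=h_n-e+\frac{e^2}{e+f}=h_n-\frac{ef}{e+f}.
\]
By Lemma \ref{resolvent}(b), the closed interval with center $h_{n+2}$ and radius $|q_{n+2}|$ contains a point of $S$. Its right end is at most $h_n<r+\beta$, so this point is $r$. Therefore $ef/(e+f)\le h_n-r<\varepsilon$, which yields $e<\varepsilon f/(f-\varepsilon)\le2\varepsilon$. We conclude that
\[
|h_{n+2}-r|\le|q_{n+2}|\le\frac{e^2}{2f}\le\frac{3\varepsilon^2}{\beta}.\qedhere
\]
\end{proof}

\section{Cantor spectrum of Lebesgue measure zero}\label{cantor}

In this section we carry the two implications into the upper half-plane, where we can let $n$ tend to infinity.

For a Borel set $B\subset\RR$ and $z\in\CC^+$ consider the Poisson integral
\[
P(z,B)=\frac1\pi\int_B\frac{\im z}{|\lambda-z|^2}\,d\lambda .
\]
It is harmonic in $z$ and takes values in $[0,1]$. It tends to $1_B(\lambda)$ as $z$ tends to a real point $\lambda$ not on the boundary of $B$. The \emph{boundary value} at $\lambda\in\RR$ of a function on $\CC^+$ is its limit along $\lambda+iy$ as $y\downarrow0$. We use the following textbook forms of Fatou's theorem, see \cite[Chapter I]{Gar} and \cite[Appendix B]{Tes}.

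\begin{itemize}
\item[(F1)] A bounded harmonic function on $\CC^+$ has boundary values almost everywhere and is their Poisson integral. The boundary values of $P(\cdot,B)$ equal $1_B$ almost everywhere.
\item[(F2)] A Herglotz function has finite boundary values almost everywhere.
\end{itemize}

\begin{Lemma}\label{poisson}
If $I$ forces $J$, then for all $z\in\CC^+$
\[
P(h(z),I)\le P(h(z),J)+P(z,\RR\setminus\Sigma).
\]
\end{Lemma}

\begin{proof}
Let $n,m$ be as in the definition of forcing. The function
\[
z\mapsto P(h_m(z),J)+P(z,\RR\setminus\Sigma)-P(h_n(z),I)
\]
is bounded and harmonic. The non-constant real rational functions $h_n,h_m$ hit the endpoints of $I$ and $J$ only finitely often. So the boundary value at almost every $\lambda$ is
\[
1_J(h_m(\lambda))+1_{\RR\setminus\Sigma}(\lambda)-1_I(h_n(\lambda))\ge0 .
\]
By (F1) the function is non-negative. Now let $n\to\infty$ and use Lemma \ref{resolvent}(c).
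\end{proof}

\begin{Theorem}[Cantor spectrum]\label{main}
Let $t,u,v,w\in\RR$ be such that $t$, $u+v$, $u+w$ and $v+w$ are non-zero and $u,v,w$ are not all equal. Then all the operators $M_x(t,u,v,w)$, $x\in X$, have the same spectrum, and it is a Cantor set of Lebesgue measure zero.
\end{Theorem}

\begin{proof}
By Proposition \ref{perfect}, the common spectrum is a translate of the non-empty compact set $\Sigma$, which has no isolated points. A null set contains no interval, so it remains to show that $\Sigma$ is null.

Suppose that it is not. By (F1) and (F2) there is a $\lambda\in\Sigma$ at which $P(\cdot,\RR\setminus\Sigma)$ has boundary value $0$, and at which the Herglotz functions $h$ and $1/(r_j-h)$, $j=1,2,3$, have finite boundary values. The boundary value $\zeta$ of $h$ at $\lambda$ then satisfies $\im\zeta\ge0$ and $\zeta\notin S$. We apply Lemma \ref{poisson} with $z=\lambda+iy$ and let $y\downarrow0$.

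\emph{Case 1: $\zeta$ is real.} The sets of Lemma \ref{key}(a) give $1\le0$.

\emph{Case 2: $\im\zeta>0$.} The sets of Lemma \ref{key}(b) give, for all small $\varepsilon>0$,
\[
P\bigl(\zeta,(r,r+\varepsilon)\bigr)\le P\bigl(\zeta,[r-3\varepsilon^2/\beta,\,r+3\varepsilon^2/\beta]\bigr)\le\frac{6\varepsilon^2}{\pi\beta\im\zeta}.
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we find $\im\zeta/|r-\zeta|^2\le0$.

Both cases are impossible, and the theorem is proved.
\end{proof}

\section{Supplement: the factor theorem and absence of eigenvalues}\label{further}

In this section we show that the two other principal results of \cite{GLN} also follow quickly from Lemma \ref{blocks}. The ideas here are those of \cite{GLN} and, for the eigenvalues, of Gordon \cite{Gor}.

The substitution $\tau\colon a\mapsto a\sx a$, $\sx\mapsto\sy\mapsto\sz\mapsto\sx$ satisfies $\tau^n(a)=p_{n+1}$. Its subshift $\varOmega_\tau$ consists of the two-sided sequences all of whose finite subwords occur in some $p_n$. Let $T$ be the shift. Let $\psi(\omega)$ be the line on $\ZZ$, rooted at $1$, with a link of type $\omega_k$ between $k$ and $k+1$. Let a generator act on $\omega$ as $T^{-1}$, the identity or $T$ according to whether it takes the root of $\psi(\omega)$ to $0$, $1$ or $2$.

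\begin{Theorem}[Factor theorem]
This defines a faithful action of $G$ on $\varOmega_\tau$ by homeomorphisms. It has the same orbits as $T$, and the same unique invariant probability measure $\mu$. The map $\psi$ is a continuous equivariant two-to-one map of $\varOmega_\tau$ onto $X$.
\end{Theorem}

\begin{proof}
Each $p_m$ with $m\ge n$ is a chain of copies of $p_n$. So the frequency of a word $W$ in any subword of length $L$ of any $\omega\in\varOmega_\tau$ is $2^{-n}$ times its number of occurrences in $p_n$, up to $O(2^{-n}|W|+2^n/L)$. Hence $T$ is uniquely ergodic. Every $\omega$ contains every $p_m$, and so contains $p_n\sx$ and $p_n\sy$ for all $n$. Thus no $\omega$ is periodic.

By Lemma \ref{blocks}, $\psi(\varOmega_\tau)$ contains $X$ and all $\varGamma_\xi$ with $\xi\notin G1^\infty$. Conversely, every ball of $\psi(\omega)$ occurs in $\varGamma_{1^\infty}$. So the line $\psi(\omega)$ is a limit of half-lines $\varGamma_\xi$ and belongs to $X$. Continuity of $\psi$ is clear. The preimages of $x\in X$ are its spellings in the two directions. They differ, since the root has a link $a$ on exactly one side.

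If a word in the generators takes the root of $\psi(\omega)$ to $1+k$, it takes $\omega$ to $T^k\omega$. Relations of $G$ give closed paths in every $\varGamma_\xi$, and hence in $\psi(\omega)$. So we have an action of $G$, the map $\psi$ is equivariant, and the orbits are those of $T$. An element $g\ne1$ moves all points of a non-empty open set, hence some $\xi\notin G1^\infty$. For $\psi(\omega)=\varGamma_\xi$ we get $k\ne0$, so $g\omega\neq\omega$. Finally, on a finite clopen partition each generator agrees piecewise with powers of $T$, and $T$ agrees piecewise with generators. So the generators are continuous, and $G$ and $T$ have the same invariant measures.
\end{proof}

An invariant measure on $X$ lifts to $\varOmega_\tau$ by giving equal mass to the two preimages. Hence $\nu=\psi_*\mu$ is the only invariant probability measure on $X$. In particular, it is the image of the uniform measure on $\{0,1\}^\NN$ under $\xi\mapsto\varGamma_\xi$. Let $X_1\subset X$ consist of the graphs, with arbitrary root, obtained by joining the ends of two copies of $\varGamma_{1^\infty}$ by a link $\sigma\in\{\sx,\sy,\sz\}$.

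\begin{Theorem}[Absence of eigenvalues]
Under \eqref{assumption}, the operator $M_x$ has no eigenvalues for $\nu$-almost every $x\in X$ and for every $x\in X_1$.
\end{Theorem}

\begin{proof}
Let $H_{\psi(\omega)}\varphi=\lambda\varphi$ and put $\Phi_k=\bigl(\varphi(k),\gamma(\omega_{k-1})(\varphi(k)-\varphi(k-1))\bigr)$. Then $\Phi_{k+1}$ arises from $\Phi_k$ by a product of two shears which depends only on $\lambda$ and $\omega_k$. Let $E_n$ be the set of $\omega$ of the form $\ldots WW|W\ldots$ with $W$ of length $L=2^n$, where the bar precedes position $1$. For $\omega\in E_n$ there is a matrix $A$ of determinant one with $\Phi_{1+jL}=A^j\Phi_1$ for $-2\le j\le1$. We have $1=(\tr A)A^{-1}-A^{-2}$ and $\tr A=A+A^{-1}$. Using the first identity if $|\tr A|\le1$ and the second otherwise, we get
\[
\|\Phi_1\|\le2\max\{\|\Phi_{1-2L}\|,\|\Phi_{1-L}\|,\|\Phi_{1+L}\|\}.
\]
So there is no eigenvalue if some shift of $\omega$ lies in $E=\limsup E_n$.

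Since $s_{n+3}=s_n$, the word $p_{n+4}$ contains $p_{n+1}s_np_{n+1}=(p_ns_n)^3p_n$. It therefore contains $2^n$ occurrences of cubes of period $2^n$. Thus $\mu(E_n)\ge1/16$ for all $n$, and $\mu(E)\geq1/16$. By ergodicity, almost every $\omega$ has a shift in $E$. A graph in $X_1$ is spelled $\ldots p_n\sigma p_n\sigma|p_n\sigma\ldots$ around its central link whenever $s_n=\sigma$, so its spelling also has a shift in $E$.
\end{proof}

\section{Outlook}

\emph{Other sequences of weights.} Sections \ref{ends} and \ref{cantor} do not need $(r_n)$ to be periodic. It suffices that it takes finitely many non-zero values and is not eventually constant. One then lets $S$ be the set of values taken infinitely often and considers only large $n$. Such sequences arise from the spinal groups on the binary tree, for which Cantor spectrum was proved in \cite{GLNS}.

\emph{Rates.} Lemma \ref{resolvent}(b) covers $\Sigma'$ at each level by an explicit finite union of intervals. Our argument gives no rate of decay for the total length of these covers, and it would be interesting to find one.

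\end{document}
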